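\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\ii}{\mathrm i}
\newcommand{\tB}{\widetilde B}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fuk}{Fuk}\DeclareMathOperator{\Coh}{Coh}
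\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}

\title{Homological Mirror Symmetry for Acyclic Cluster Varieties of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove homological mirror symmetry for every smooth acyclic cluster variety with its Stein structure, with no hypothesis on the rank of the exchange matrix. The mirror is a crepant resolution of the dual cluster Poisson variety, and cotangent fibers of a Lagrangian torus correspond to a tilting bundle. The proof constructs a plurisubharmonic exhaustion whose skeleton is a torus capped along a toric arrangement. As an application, Hlavinka's mirror $\X(Q)$ of a really full rank acyclic cluster variety is Weinstein homotopic to the cluster variety of the dual seed, and so is mutation invariant. It need not be homotopic to the cluster variety of $Q$: we find really full rank acyclic quivers whose cluster varieties are not self-mirror.
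\end{abstract}
\maketitle

\section{Introduction}

For a really full rank acyclic quiver $Q$, Hlavinka \cite{Hl} constructs a Weinstein manifold $\X(Q)$ by attaching handles to the cotangent bundle of a torus, and proves $\Fuk(\X(Q))\simeq\Coh(\A(Q))$. This is the central case of her theorem on cluster models \cite[Theorems 1.5 and 1.7]{Hl}. In this paper we remove the rank hypothesis, and we replace the handlebody by an affine variety with its Stein structure.

\subsection{Scientific Context: Rank and the Stein Structure}

The strongest results we know of are due to Hu and Shende. They prove homological mirror symmetry (HMS) for sink-recurrent \cite{HS1} and, more generally, sub-peelable \cite{HS2} cluster varieties, always assuming full rank. That assumption excludes such basic cases as type $A_3$ or $A_5$ without frozen variables. Without it the cluster variety moves in a family with singular members, and the dual stack has positive-dimensional stabilizers, so that a resolution must be chosen.

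A second question concerns the manifold $\X(Q)$ itself. Ansatz 1.8 of \cite{Hl} asserts that it is Weinstein deformation equivalent to $\A(Q)$. Hu and Shende work with the imaginary part of a holomorphic symplectic form. They compute a skeleton in the acyclic case in an appendix to \cite{HS1}, and they transfer their equivalence to the Stein structure by symplectomorphism invariance \cite{HS3}. To our knowledge the Weinstein homotopy type of the Stein structure had not been determined.

\subsection{Results: HMS Beyond Full Rank}

Let $d=n+m$, and let $\tB=(b_{kj})$ be a $d\times n$ integer matrix with columns $c_j$ and rows $b_k$. We assume only that its top square block $B$ is sign-skew-symmetric (for instance skew-symmetrizable) and acyclic. For $t\in(\C^*)^n$ put
\[
\A_t=\{x_jx_j'=x^{[-c_j]_+}+t_j\,x^{[c_j]_+},\ 1\le j\le n\}\subset\C^{2n}\times(\C^*)^m .
\]
This is the cluster variety with coefficients $t$, and $\A_1=\A(\tB)$ \cite{BFZ,Mu}. It is smooth for general $t$. On the dual side let
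\[
R=\C[z_1,z_1',\dots,z_n,z_n',p_1^{\pm1},\dots,p_d^{\pm1}]\big/\big(z_jz_j'=z^{[-b_j]_+}+p_j\,z^{[b_j]_+}\big).
\]
Grade $R$ by $\Z^n$, with $\deg z_j=e_j$ and $\deg p_k=-b_k$. Then $G=(\C^*)^n$ acts on $\cP=\Spec R$, and $\Spec R_0$ is the affinization of the dual Fock--Goncharov Poisson variety. For a character $\chi$ of $G$ put $\Y_\chi=[\cP^{ss}(\chi)/G]$.

We write $\Coh$ for the bounded derived category. We write $\Fuk$ for the idempotent complete wrapped Fukaya category over $\C$, graded by $\Omega=\bigwedge_k d\log x_k$ and with trivial background class.

\begin{thm}\label{main}
Let $\tB$ be acyclic, of any rank. Let $\A_t$ be smooth, with its Stein structure, and let $\chi$ be generic. Then $\Y_\chi$ is a crepant resolution of $\Spec R_0$ by a Deligne--Mumford stack, and
\[
\Fuk(\A_t)\simeq\Coh(\Y_\chi).
\]
The equivalence carries finitely many cotangent fibers of an exact Lagrangian torus to line bundles whose sum is tilting.
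\end{thm}

In full rank $\Y_\chi=[\cP/G]$ is the mirror of \cite{HS1}. In really full rank it is the cluster variety $\A(\tB^\vee)$ of a dual matrix (Lemma \ref{dual}).

The geometric input is a description of the skeleton. The columns $c_j$ and a generic $\delta\in\R^n$ define hypertori $T_j\subset T=\R^d/\Z^d$. Construction \ref{skel} caps the $j$-th coordinate circles in $T_j$ with disks, and products of such circles with products of disks, to give a space $\cS$.

\begin{thm}\label{skeleton}
The Stein structure of every smooth $\A_t$ is Weinstein homotopic to a Morse--Bott Stein structure with skeleton $\cS$. Its critical manifolds are the components of subtorus quotients $C_I$ of index $2|I|$, where $I$ runs over the independent sets of vertices with $\bigcap_{i\in I}T_i\neq\varnothing$.
\end{thm}

The computation of microsheaves also covers cluster models. For a set $A$ of \emph{active} vertices, delete from $\cS$ the centers of the caps of the other vertices, to obtain a relative skeleton $\cS^A$. Section \ref{windows} defines a cluster model $\cP_A$, line bundles $\cL_\theta$ on $[\cP_A/G]$, and the thick subcategory $\cW_A$ that they generate.

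\begin{thm}\label{models}
For any rank and any $A$ there is an equivalence $\mu sh(\cS^A)^c\simeq\cW_A$. It sends the corepresentative of the stalk at a generic $\theta\in T$ to $\cL_\theta$. On these generators, removing the cells that involve a vertex $j$ is mirror to inverting $z_j$.
\end{thm}

In full rank $\cW_A=\Coh([\cP_A/G])$. In really full rank we thus recover the equivalence of \cite[Theorem 1.5]{Hl} for the maximal fan.

\subsection{Applications to Self-Mirrorness}

Theorem \ref{skeleton} settles Ansatz 1.8 of \cite{Hl}. It holds after dualizing the seed, and not always before.

\begin{thm}\label{ansatz}
Let $Q$ be a really full rank acyclic quiver with matrix $\tB$.
\begin{enumerate}
\item $\X(Q)$ is Weinstein homotopic to the Stein manifold $\A(\tB^\vee)$.
\item If $Q'$ is acyclic and mutation equivalent to $Q$, then $\X(Q')$ is Weinstein homotopic to $\X(Q)$.
\item If $\operatorname{coker}B$ is torsion free, then $\X(Q)$ is Weinstein homotopic to $\A(Q)$.
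\end{enumerate}
\end{thm}

Part (2) supplies the homotopy asked for in \cite[Section 4.3]{Hl}. Part (3) applies whenever the mutable part of $Q$ is a forest with simple edges.

\begin{thm}\label{counter}
For coprime integers $k\ge2$ and $a\ge1$, let $Q_{k,a}$ be the really full rank acyclic quiver with cluster variety
\[
\A_{k,a}=\{x_1x_1'=1+x_2^kx_3,\quad x_2x_2'=x_1^k+x_4^a\}\subset\C^4\times(\C^*)^2 .
\]
The following are equivalent:
\begin{enumerate}
\item $\Fuk(\A_{k,a})\simeq\Coh(\A_{k,a})$;
\item $\X(Q_{k,a})$ is Weinstein homotopic to $\A_{k,a}$;
\item $a^2\equiv\pm1\pmod k$.
\end{enumerate}
\end{thm}

So Ansatz 1.8 of \cite{Hl}, and the conclusion of Corollary 1.9 there, fail for $\A_{7,2}$. The unconditional theorems of \cite{Hl} are not affected.

\subsection{Outline and Related Work}

Section 2 treats the $B$-side, Section 3 computes the skeleton, Section 4 proves HMS, and Section 5 gives the applications. We do not treat cluster varieties with no acyclic seed. For those, our results add nothing to \cite{HS1,HS2}.

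In really full rank, $\cS$ is the skeleton of \cite{Hl}, where it is credited to Shen, Sun, Weng and Zhou \cite{SSWZ}. It extends that of Gammage and Le \cite{GL}. Matching the chambers of a toric arrangement with line bundles goes back to Bondal \cite{Bo}. Gammage, McBreen and Webster \cite{GMW} do this for multiplicative hypertoric varieties, with a Liouville structure that they do not compare with the Stein one. Theorem \ref{main} is modeled on their result; see also \cite{HZ}. The windows are those of \cite{SV,HLS}. The induction over a sink in Section 4 is a sheaf-theoretic form of the sink cover of \cite{Mu,HS1}. Our potential uses Thurston's device of adding large forms pulled back from a base \cite{Th}.

\section{Dual Cluster Varieties and B-Side Preliminaries}

\subsection{Background on Cluster Varieties}

Indices in $[n]$ are mutable and the others are frozen. Number the vertices so that $b_{kj}\ge0\ge b_{jk}$ for $j<k\le n$. These two entries vanish together. If they are nonzero we write $j\to k$, and call $j$ a \emph{parent} of $k$ and $k$ a \emph{child} of $j$. Parents and children are \emph{neighbors}, written $j\sim k$. A subset of $[n]$ is \emph{independent} if it contains no two neighbors. Put
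\[
w_j=t_jx^{c_j},\qquad \tilde x_j=(1+w_j)/x_j=x_j'/x^{[-c_j]_+}.
\]
The children of $j$ occur in the numerator of $w_j$, and its parents in the denominator.

\begin{lem}\label{charts}
At each point of $\A_t$ the set $\{i:x_i=0\}$ is independent. For $I$ independent, the locus where $x_k\ne0$ for all $k\notin I$ is
\[
\{x_i\tilde x_i=1+w_i,\ i\in I\}\subset\C^{2I}\times(\C^*)^{[d]\setminus I}.
\]
The parameters $t$ with $\A_t$ smooth form a nonempty Zariski open set.
\end{lem}

\begin{proof}
If the vanishing set contains neighbors, let $j$ be its least element that has a neighbor in it. Then exactly one monomial on the right of the $j$-th equation vanishes, which is absurd. The chart is obtained by eliminating $x_j'$ for $j\notin I$. By the Jacobian criterion, $\A_t$ is singular exactly when the equations $w_i=-1$, $i\in I$, have a solution for some independent $I$ whose columns are linearly dependent. This is a proper closed condition on $t$.
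\end{proof}

The same description applies to $\cP$. On its charts $z_i\tilde z_i=1+Y_i$, where $Y_i=p_iz^{b_i}$ has degree zero. One can solve for $p_i$, so $\cP$ is smooth.

\subsection{Chambers and Windows}\label{windows}

For $\delta\in\R^n$ put $\beta_j(\theta)=\langle c_j,\theta\rangle+\delta_j$. Let $T_j=\{\beta_j\in\Z\}\subset T$ and $T_J=\bigcap_{j\in J}T_j$. Fix $\delta$ \emph{generic}, meaning that $T_J=\varnothing$ whenever the $c_j$, $j\in J$, are linearly dependent. The $T_j$ then cross normally. They may be disconnected.

For $A\subset[n]$, keep only the variables $z_j'$ and the relations with $j\in A$. Let $\cP_A$ be the open subset of the resulting variety on which $\{j:z_j=0\}$ is independent. It is smooth and quasi-affine, and $\cP_{[n]}=\cP$. For $\theta\in\R^d$ put
\[
\mathbf a(\theta)=(\lceil\beta_j(\theta)\rceil)_j\in\Z^n,\qquad \cL_\theta=\cO(-\mathbf a(\theta)),
\]
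so that $\Hom(\cL_\theta,M)=R\Gamma(M)_{\mathbf a(\theta)}$. By normal crossings, every value of $\mathbf a$ is attained off the hyperplanes. We have $\mathbf a(\theta+e_k)=\mathbf a(\theta)+b_k$, and $p_k$ is a unit. Hence there is one $\cL_\theta$ for each of the finitely many chambers of $T\setminus\bigcup T_j$. They generate $\cW_A$, and we set $\cW=\cW_{[n]}$. In full rank $\mathbf a$ is surjective, so $\cW_A=\Coh([\cP_A/G])$.

\begin{prop}\label{tilt}
For $\chi$ outside finitely many hyperplanes, $\Y_\chi$ is a smooth Deligne--Mumford stack with trivial canonical bundle, proper and birational over $\Spec R_0$. Restriction $\cW\to\Coh(\Y_\chi)$ is an equivalence, and the sum of the $\cL_\theta$ over the chambers is tilting.
\end{prop}

\begin{proof}
The form $\bigwedge d\log z_j\wedge\bigwedge d\log p_k$ extends to an invariant volume form on $\cP$. The other claims are local on $\Spec R_0$. For $V\subset[n]$ put $R_V=R[z_j^{-1}:j\notin V]$.

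Suppose that on an affine open subset of $\Spec R_0$ the $z_j$ with $j\notin V$ are invertible, and that $V$ is not independent. Let $s$ be the largest element of $V$ with a neighbor in $V$. Then $Y_s$ is regular and invariant. Where $Y_s\ne0$, the $z_j$ with $j\sim s$ are invertible. Where $Y_s\neq-1$, the variable $z_s$ is invertible. By induction we may therefore replace $R$ by $R_V$ with $V$ independent.

Now $[\Spec R_V/G]$ is the locus $\{z_i\tilde z_i\ne1\}$ in the product of $[\C^{2V}/G_V]$ with a torus. Here $G_V$ is the diagonalizable group with character group
\[
\Z^V/\{(\langle c_j,\nu\rangle)_{j\in V}:\nu\in\Z^d\},
\]
acting faithfully with weights $\pm e_j$. The orbits with all $z_i\tilde z_i\ne0$ are free and closed, which gives birationality.

We apply \cite[Theorem 3.2]{HLS} to the identity component $G_V^0$. It says the following. Let $\nabla$ be a translate of $\sum_j[0,1]e_j$ in the real character space with no lattice point on its boundary. For generic $\chi$ the semistable points have finite stabilizers, and the subcategory generated by the characters in $\nabla$ restricts isomorphically onto $\Coh$ of the semistable quotient. Finiteness of the stabilizers also gives properness.

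Take $\nabla=\delta+\sum_j[0,1]e_j$. The class of $a\in\Z^V$ lies in $\nabla$ exactly when $a-\beta(\theta)\in[0,1]^V$ for some $\theta$. By normal crossings we can move $\theta$ so that $a-\beta(\theta)\in(0,1)^V$. So $\partial\nabla$ has no lattice points, and the $\mathbf a(\theta)$ give precisely the characters of $G_V$ whose restrictions lie in $\nabla$.

Up to multiplicities, the sum of the $\cL_\theta$ is therefore the pushforward of the window bundle for $G_V^0$ along a finite \'etale map, and it pulls back to copies of that bundle. Full faithfulness and generation follow by adjunction. Higher Ext groups vanish on $[\cP/G]$ because $\cP$ is affine.
\end{proof}

\subsection{The Dual Seed}

Suppose that $\tB$ has really full rank, so that it extends to $U=(\tB\mid F)\in GL_d(\Z)$. Let $\tB^\vee$ consist of the first $n$ columns of $U^{\mathsf T}$. It is acyclic of really full rank, and $U^{\mathsf T}$ shows that $\tB^{\vee\vee}=\tB$.

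\begin{lem}\label{dual}
In this case $\Y_\chi=[\cP/G]=\Spec R_0\cong\A(\tB^\vee)$.
\end{lem}

\begin{proof}
Change coordinates by $p_k=\prod_{l\le d}q_l^{U_{kl}}$. Then $\deg q_j=-e_j$ for $j\le n$, and the other $q_l$ have degree zero. So $\cP$ is the product of $G$ with the slice $q_1=\dots=q_n=1$. After rescaling the $z_j'$ by units, the equations of the slice are those of $\A(\tB^\vee)$.
\end{proof}

\section{The A-Side: Skeleta of Cluster Varieties}

Weinstein structures are of finite type, and their Lyapunov functions may be Morse--Bott. The Liouville field is denoted $Z$. A strictly plurisubharmonic function $\phi$ has Liouville form $-d^c\phi=-d\phi\circ\ii$.

\subsection{The Skeleton and Its Thickenings}

\begin{con}\label{skel}
Let $\cS$ be the set of $(\theta,r)\in T\times[0,1]^n$ such that $I=\operatorname{supp}r$ is independent and $\theta\in T_I$, where $\theta_i$ is forgotten when $r_i=1$. The points with $\operatorname{supp}r\subset I$ and $\theta\in T_I$ form a \emph{cell}
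\[
L_I\cong(D^2)^I\times T_I/(S^1)^I,
\]
with disk coordinates $\sqrt{1-r_i}\,e^{2\pi\ii\theta_i}$. Let $C_I\subset L_I$ be the locus where $r_i=1$ for all $i\in I$. Thus $L_\varnothing=C_\varnothing=T$. Put $\cS^A=\{r_j<1\text{ for }j\notin A\}$.
\end{con}

Let $q\in\cS$ have support $I$. Let $J$ be the set of $j\notin I$ with no neighbor in $I$ and $\theta\in T_j$. Let $E_q$ be the germ of $L_I\times\R^J$ at $(q,0)$. Near $q$, the space $\cS$ is the union over independent $J'\subset J$ of the sheets
\[
\{r_j\ge0,\ \beta_j\in\Z\text{ for }j\in J';\quad r_j=0\text{ for }j\in J\setminus J'\}\subset E_q.
\]

\begin{defn}
A \emph{thickening} of $\cS$ is an embedding of $\cS$ in a $2d$-manifold with a Liouville form $\lambda$, such that:
\begin{itemize}
\item[(T1)] near each $q$, the embedding extends to a smooth embedding of $E_q$ on which $\lambda=\sum_{j\in J}r_j\,d\beta_j$;
\item[(T2)] $Z$ vanishes on each $C_I$, and $Zr_j\ge c\,r_j(1-r_j)$ along $\cS$ for some $c>0$.
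\end{itemize}
\end{defn}

By (T1), the cells are Lagrangian and $Z$ is tangent to them and to their faces. So (T2) makes sense, and the flow preserves $\cS$.

\begin{prop}\label{unique}
In any thickening, $\cS$ is the skeleton of a Weinstein domain. Any two domains obtained in this way are Weinstein homotopic.
\end{prop}

\begin{proof}
Let $(W_0,\lambda_0)$ and $(W_1,\lambda_1)$ be thickenings. The germ $E_q$ is coisotropic in both, with the same two-form. By the coisotropic neighborhood theorem \cite{Go}, its identity map extends to a local symplectomorphism. Patch these maps with a partition of unity, by averaging in a Euclidean space containing $W_1$ and retracting. This gives a map $f$, defined near $\cS$, which is the identity on $\cS$.

At a point of $L_I$, the differential $df$ is a convex combination of symplectic maps that agree on the Lagrangian $TL_I$. Hence $\iota_vf^*d\lambda_1=\iota_vd\lambda_0$ for $v\in TL_I$. It follows that $f$ is a diffeomorphism near $\cS$ and that $\lambda_s=(1-s)\lambda_0+sf^*\lambda_1$ is Liouville there. Moreover $Z_s=(1-s)Z_0+sZ_1$ along $\cS$. So $Z_s$ preserves $\cS$ and satisfies (T2).

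By (T2), the eigenvalues of the linearization of $Z_s$ on $TL_I/TC_I$ have negative real part. Since $L_I$ is Lagrangian, the eigenvalues on its normal bundle are the numbers $1-\mu$, with $\mu$ an eigenvalue on $TL_I$. Thus $C_I$ is normally hyperbolic, its local stable manifold lies in $L_I$, and it has a local Morse--Bott Lyapunov function $\phi_{I,s}$.

Extend the $r_j$ smoothly to a neighborhood of $\cS$. Let $\vartheta$ be smooth, with $\vartheta'>0$ on $(0,1)$ and $\vartheta'=0$ elsewhere. Add to $\sum_j\vartheta(r_j)$ a small multiple of the $\phi_{I,s}$, cut off near the $C_I$. The result increases strictly along $Z_s$ on $\cS\setminus\bigcup C_I$. Near $C_I$ it is a Morse--Bott Lyapunov function, because $\vartheta$ is flat at $0$ and $1$. So it is a Lyapunov function on a compact neighborhood of $\cS$, uniformly in $s$.

An orbit that stays in this neighborhood for all positive time converges to some $C_I$, and so lies in $\cS$. Therefore $\cS$ is a repeller, and it has a smaller compact neighborhood along whose smooth boundary $Z_s$ points outward \cite{Co}. The same neighborhood works for nearby $s$, and any two such neighborhoods have the same completion. This gives the homotopy.
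\end{proof}

The same repeller argument applies to $\{r_j=0\text{ for }j\notin A\}$. That set is the skeleton of a Weinstein subdomain, and $\cS^A$ is its relative skeleton for the stop that $\cS$ cuts out on the boundary.

\subsection{Behavior at Infinity}

Write $x_k=\exp(\xi_k+2\pi\ii\theta_k)$. The Stein structure of $\A_t$ is that of
\[
\phi_0=\sum_{k\le d}|x_k|^2+\sum_{j\le n}|x_j'|^2+\sum_{k>n}|x_k|^{-2}.
\]

\begin{lem}\label{radial}
There is a constant $C$, locally uniform in $t$, with the following property. At any point of a smooth $\A_t$, with vanishing set $I$, there is a tangent vector $v$ such that:
\begin{enumerate}
\item $vx_i=0$ for $i\in I$, while $v\theta_k=0$ and $|v\xi_k-\xi_k|\le C$ for $k\notin I$;
\item if $j$ has no neighbor in $I$, then $vw_j=0$ when $|\log|w_j||\le1$, and $v|w_j|\ge0$ when $\log|w_j|>1$;
\item $v|f|^2\ge|f|^2-C$ for each function $f$ occurring in $\phi_0$, and for $f=\tilde x_j$ if $j$ has no neighbor in $I$.
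\end{enumerate}
\end{lem}

\begin{proof}
The conditions (2) are homogeneous linear equations and inequalities on the vector $(v\xi_k)_{k\notin I}$. The vector $(\xi_k)_{k\notin I}$ violates each of them by a bounded amount. By Hoffman's bound \cite{Ho}, it lies within bounded distance of a solution, which we take. For $i\in I$ let $v\tilde x_i=\tilde x_i\log|\tilde x_i|$, read as $0$ if $\tilde x_i=0$. The resulting vector is tangent to the stratum $\{x_i=0,\ w_i=-1:i\in I\}$.

For (3) it suffices to show $v\log|f|\ge\log|f|-C$ when $f\ne0$. This property is preserved by products, after enlarging $C$. It holds for Laurent monomials in the $x_k$, $k\notin I$, and for $\tilde x_i$, $i\in I$. It holds for $1+w_j$ when $|\log|w_j||\le1$, by (2). In the remaining ranges it holds for $1+w_j$ because $\log|1+w_j|$ and its $v$-derivative differ by bounded amounts from those of $\max(0,\log|w_j|)$. Finally, if $j$ has a neighbor in $I$, then $x_j'$ is a monomial or zero on the stratum.
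\end{proof}

In particular the critical points of $\phi_0$ stay in a compact set as $t$ moves along a path of smooth parameters. The smooth parameters form a connected set, so all smooth $\A_t$ are Weinstein homotopic. We may therefore take
\[
t_j=-\exp(-\eps+2\pi\ii\delta_j),
\]
with $\eps>0$ small, to be chosen below. This fiber is smooth because $\delta$ is generic. Put $\ell_j=\langle c_j,\xi\rangle$ and $y_j=\exp(\ell_j+2\pi\ii\beta_j)$. Then $w_j=-1$ exactly at the \emph{node} $y_j=e^\eps$.

\subsection{The Potential}

When the columns are linearly dependent, the direction in which a cap leaves $T$ must vary with $\theta$. We first construct metrics which arrange this.

Write $\|\beta\|$ for the distance from $\beta$ to $\Z$. Fix a small $\eta>0$ such that, for every $\theta$, the $c_j$ with $\|\beta_j\|\le3\eta$ are linearly independent. Let $\kappa_0\colon\R\to[0,1]$ be smooth and even, equal to $1$ near $[-\eta,\eta]$ and supported in $(-2\eta,2\eta)$.

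Suppose that the $c_j$, $j\in J$, are linearly independent. Let $P_J$ be the symmetric operator on $\R^d$ which is the identity on their orthogonal complement and satisfies $\langle c_i,P_Jc_j\rangle=\gamma\delta_{ij}$ for $i,j\in J$. Fix $\gamma>0$ so small that $P_J\le1$ for all such $J$. For $\kappa\in[0,1]^n$ whose support indexes linearly independent columns, put
\[
P_\kappa=\sum_J\prod_{j\in J}\kappa_j\prod_{j\notin J}(1-\kappa_j)\,P_J,\qquad g_\kappa(\xi)=\langle\xi,(P_\kappa^{-1}-1)\xi\rangle\ge0 .
\]
The operator $P_\kappa$ preserves the span of the $c_j$ with $\kappa_j\ne0$, and $g_\kappa$ depends only on the corresponding $\langle c_j,\xi\rangle$. Moreover
\begin{equation}\label{orth}
\langle c_i,P_\kappa c_j\rangle=\gamma\delta_{ij}\qquad\text{whenever }\kappa_i=\kappa_j=1 .
\end{equation}

For $J$ as above and $a\in[0,1]^J$, set $\kappa_j=a_j\kappa_0(\ell_j)\kappa_0(\beta_j)$ for $j\in J$. Then $g_\kappa(\xi)$ is a smooth nonnegative function $g$ of the complex variables $\ell_j+2\pi\ii\beta_j$, $j\in J$. Consider this compact family of functions on the boxes $|\ell_j|,|\beta_j|\le2\eta$.

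\begin{lem}\label{theta}
For every $\tau>0$ there is a smooth nondecreasing function $\Theta$, equal to the identity near $0$, with the following property. For all these functions $g$, we have $|d\Theta(g)|\le\tau$, and the Levi form of $\Theta(g)$ is at least $-\tau$ times the Euclidean one.
\end{lem}

\begin{proof}
Since $g\ge0$, we have $|dg|^2\le Cg$. The Hessian of $g$ is semipositive where $g=0$, so by compactness it is bounded below by $-o(1)$ as $g\to0$. For any $\tau'>0$ we can arrange $0\le\Theta'\le1$, $|s\Theta''(s)|\le\tau'$, and $\Theta'(s)=0$ for $s\ge\tau'$, because $\int_0ds/s$ diverges. Apply the chain rule and take $\tau'$ small.
\end{proof}

Fix $\tau$ small in terms of $\tB$ and $\eta$. Then fix $\Theta$, and then $\eps$ small in terms of $\Theta$.

Choose an integer $M>1/(4\eta)$, and a smooth function $E$ with $E=0$ on $(-\infty,0]$ and $E''>0$ on $(0,\infty)$. For $y=e^{\ell+2\pi\ii\beta}$ put
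\[
h(y)=E(\operatorname{Re}y^M-e^{M\eps/3})\quad\text{if }\|\beta\|<1/(4M),\qquad h(y)=0\quad\text{otherwise}.
\]
This function is smooth on $\C$. The \emph{notch} $\cN=\{h>0\}$ contains the node and lies in $\{\ell>\eps/3,\ \|\beta\|<\eta\}$. On $\cN$ we have $\Delta h>0$ and $\partial_\ell h>0$.

Let $\varsigma\colon\C\to[0,1]$ be smooth, invariant under conjugation, equal to $1$ near the node, and compactly supported in $\cN\cap\{|y-e^\eps|<\eps\}$. For $a=1,\dots,4$ let $\alpha_a\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $[0,\frac{a-1}4]$ and to $1$ near $[\frac a4,1]$.

\begin{con}\label{potential}
Define recursively in $j$
\[
\rho_j=\prod_{i\to j}(1-\alpha_1(u_i)),\qquad u_j=\rho_j\,\varsigma(y_j),\qquad H_j=\rho_j\,h(y_j),
\]
and put $u_k=0$ for frozen $k$. Then set
\begin{gather*}
\hat\xi_k=\xi_k+\alpha_2(u_k),\qquad
\kappa_j=\kappa_0(\langle c_j,\hat\xi\rangle)\,\kappa_0(\|\beta_j\|)\prod_{i\sim j}(1-\alpha_3(u_i)),\\
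\psi_k=(1-\alpha_4(u_k))\,\hat\xi_k^{\,2}+\alpha_4(u_k)\,(|x_k|^2+|\tilde x_k|^2),\\
\Phi=\sum_k\psi_k+\Theta(g_\kappa(\hat\xi)),\qquad \phi=\Phi+\sum_jK_jH_j .
\end{gather*}
The constants $K_1\gg\dots\gg K_n\gg1$ are chosen last. A product is zero wherever its cutoff factor vanishes.
\end{con}

As $y_j$ approaches the node, four things happen in turn. The children of $j$ are switched off. The preferred value of $\xi_j$ drops to $-1$. The metric stops depending on the neighbors of $j$. Finally the $j$-th circle is capped.

These functions are smooth on $\A_t$. Indeed, by induction on $j$, the function $\rho_j$ vanishes near the zeros of the parents of $j$. So $y_j$ and $\tilde x_j$ are regular near the support of $\rho_j$. At a point with $x_j=0$, each parent $i$ either has $\rho_i=0$ nearby or has $y_i=0$. Hence $\rho_j=1$ nearby. Therefore
\begin{equation}\label{near}
\text{near }\{x_j=0\}:\qquad \rho_j=u_j=1,\qquad u_i=H_i=\kappa_i=0\quad\text{for }i\sim j .
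\end{equation}

Call $j$ \emph{engaged} at a point if $H_j>0$ there. If $j$ is not engaged, then $u_j=H_j=0$. These are minima, so $du_j=dH_j=0$ as well.

We will use the following principle twice.

\begin{lem}\label{lex}
Let $f_1,\dots,f_n,f_0$ be continuous functions on a compact space. Suppose that at every point this sequence has a nonzero term, and that the first such term is positive. Then $f_0+\sum K_jf_j>0$ for $K_1\gg\dots\gg K_n\gg1$.
\end{lem}

\begin{proof}
On the compact set $\{f_1=\dots=f_{n-1}=0\}$ we have $f_n\ge0$, and $f_0>0$ where $f_n=0$. So $f_0+K_nf_n>0$ there for large $K_n$. Now induct.
\end{proof}

\begin{lem}\label{psh}
On any given compact set, $\phi$ is strictly plurisubharmonic for $K_1\gg\dots\gg K_n\gg1$.
\end{lem}

\begin{proof}
Fix a unit tangent vector $v$. Call a function \emph{flat} if its differential and its Levi form vanish on $\C v$. Smooth functions of flat functions are flat. So is any multiple of a flat function that vanishes at the point.

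Suppose that $\rho_j$ is flat. The Levi form of $H_j$ on $v$ is then a positive multiple of $\rho_j\,\Delta h\,|dy_j(v)|^2$, which is nonnegative. If it is zero, then $\rho_j=0$, or $y_j\notin\cN$, or $dy_j(v)=0$. In each case $u_j$ is flat. By induction, either the first nonzero Levi form among those of $H_1,\dots,H_n$ is positive, or all of them vanish and all $u_j$ are flat.

In the second case we may compute the Levi form of $\Phi$ with the $u_j$ held constant. Each $\psi_k$ is then plurisubharmonic. Its Levi form vanishes on $v$ only if $dx_k(v)=0$ and, where $x_k=0$, also $d\tilde x_k(v)=0$. So $\sum\psi_k$ is strictly plurisubharmonic. The term $\Theta(g_\kappa(\hat\xi))$ involves only coordinates $x_k$ with $\alpha_3(u_k)<1$, and for these $\psi_k=\hat\xi_k^{\,2}$. By Lemma \ref{theta} and the choice of $\tau$, it cancels at most half of their contribution. Now apply Lemma \ref{lex} on the unit sphere bundle.
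\end{proof}

\subsection{The Cells}

We embed $\cS$ in $\A_t$. Given $(\theta,r)\in L_I$, put $\bar u_i=\varsigma(e^{\eps r_i})$ for $i\in I$ and $\bar u_k=0$ otherwise. Put
\[
\bar\kappa_j=\kappa_0(\|\beta_j\|)\prod_{i\sim j}(1-\alpha_3(\bar u_i)),\qquad
\sigma=\frac\eps\gamma\sum_{i\in I}r_iP_{\bar\kappa}c_i=O(\eps).
\]
If $\alpha_3(\bar u_i)=1$ then $\sigma_i=0$, since no column in the support of $\bar\kappa$ has a nonzero $i$-th entry.

The image point has arguments $\theta$. If $\alpha_4(\bar u_k)=0$, set $\xi_k=\sigma_k-\alpha_2(\bar u_k)$. Otherwise let $|x_k|$ be the unique minimizer of $\psi_k$, with $u_k=\bar u_k$ and $y_k=e^{\eps r_k}$ fixed. This minimizer has $\xi_k$ between $\frac12\log|1+w_k|$ and $-1$, so $\xi_k\le-1$. For $r_k$ near $1$ it is given by
\[
\tilde x_k=\bar x_k,\qquad |x_k|^2=1-e^{\eps(r_k-1)}.
\]
The other coordinates are then independent of $\theta_k$. So the map is smooth on each cell. By \eqref{orth}, $y_i=e^{\eps r_i}$ for $i\in I$.

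\begin{lem}\label{cells}
Near the image of $L_I$ we have $u_j=H_j=0$ for $j\notin I$ and $\rho_i=1$ for $i\in I$. The map $\cS\to\A_t$ is an embedding, and $-d^c\phi$ satisfies (T1) up to a constant positive factor.
\end{lem}

\begin{proof}
We prove the first claim by induction on the index. For $i\in I$, it follows from the claim for the parents of $i$. Let $j\notin I$. If a parent of $j$ has $\bar u_i\ge\frac14$, then $\rho_j=0$ nearby. Otherwise $\xi_i=\sigma_i$ for all parents, while $\xi_i\le\sigma_i$ for all children. So $\ell_j\le\langle c_j,\sigma\rangle$, and there are two cases.
\begin{itemize}
\item Some child has $\bar u_i\ge\frac12$. Then $\ell_j\le\langle c_j,\sigma\rangle-1<0$, or $y_j=0$.
\item No child does. If $\|\beta_j\|\le\eta$, then $\bar\kappa_j=1$, so $\langle c_j,\sigma\rangle=0$ by \eqref{orth}.
\end{itemize}
In both cases $y_j\notin\overline{\cN}$. This proves the claim. It follows that $u=\bar u$ and $\kappa=\bar\kappa$ at the image point.

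We can now recover $r_j$ from the image point. It is $\ell_j/\eps$ if $\theta\in T_j$ and $u_i=0$ for all $i\sim j$, and it is $0$ otherwise. Hence the map is injective. Extend it to $E_q$ by letting the sum defining $\sigma$ run over $I\cup J$. There $\ell_j=\eps r_j$ for all $j\in I\cup J$, so the extension is an embedding.

Let $I'=\{i\in I:u_i(q)\ge\frac34\}$, and let $\xi'$ be $\hat\xi$ with its $I'$-entries replaced by zero. Near $q$ we have $\Theta(g_\kappa(\hat\xi))=g_\kappa(\xi')$, because $\eps$ is small. Also $\kappa_j=1$ and $\langle c_j,\xi'\rangle=\ell_j$ for $j\in I\cup J$. Completing the square with \eqref{orth} gives
\begin{equation}\label{square}
\phi=\sum_{j\in I\cup J}\big(\gamma^{-1}\ell_j^2+K_jh(y_j)\big)+\sum_{i\in I'}\psi_i+\langle\zeta,P_\kappa^{-1}\zeta\rangle,\qquad
\zeta=\xi'-\frac1\gamma\sum_{j\in I\cup J}\ell_jP_\kappa c_j .
\end{equation}

Suppose first that all $r_i<1$. Let $m_j(y)$ be $\gamma^{-1}\ell^2+K_jh(y)$ plus the minimum of $\psi_j$ over $|x_j|$, with $u_j=\varsigma(y)$. This function is smooth off the node and invariant under conjugation. It equals $\gamma^{-1}\ell^2$ near $y=1$. By \eqref{square}, the function $\phi-\sum_{j\in I\cup J}m_j(y_j)$ is nonnegative. It vanishes on a submanifold $\mathcal E\supset E_q$ parametrized by $\theta$ and the $\ell_j$, $j\in I\cup J$. So its differential vanishes along $\mathcal E$, and
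\begin{equation}\label{reduce}
d\phi=\sum_jy_j^*dm_j,\qquad d^c\phi=\sum_jy_j^*d^cm_j\qquad\text{at points of }\mathcal E.
\end{equation}
On $E_q$ the $y_i$ with $i\in I$ are real, so their terms in $d^c\phi$ pull back to zero. The remaining terms give $-d^c\phi=4\pi\eps\gamma^{-1}\sum_{j\in J}r_j\,d\beta_j$. By continuity this also holds where some $r_i=1$.
\end{proof}

\subsection{The Critical Points}

\begin{lem}\label{crit}
On any given compact set containing $\cS$, and for $K_1\gg\dots\gg K_n\gg1$, the critical locus of $\phi$ is $\bigsqcup C_I$. The function $\phi$ is Morse--Bott of index $2|I|$ along $C_I$.
\end{lem}

\begin{proof}
Near $C_I$, use \eqref{square} with $J$ omitted. It reads $\phi=\sum_{i\in I}f_i+\langle\zeta,P_\kappa^{-1}\zeta\rangle$, where
\[
f_i=|x_i|^2+|\tilde x_i|^2+F_i(x_i\tilde x_i),\qquad F_i=\gamma^{-1}\ell_i^2+K_ih(y_i).
\]
The functions $x_i,\tilde x_i$ and $\zeta$ are coordinates normal to $C_I$. At a critical point $\zeta=0$ and $df_i=0$. The latter gives $\bar x_i=-\tilde x_i\,\partial F_i$ and $\bar{\tilde x}_i=-x_i\,\partial F_i$. For large $K_i$ we have $|\partial F_i|>1$ on a neighborhood independent of $K$, and so $x_i=\tilde x_i=0$. The Hessian of $f_i$ is $|x_i|^2+|\tilde x_i|^2-a\operatorname{Re}(x_i\tilde x_i)$ with $a>2$. It is nondegenerate of index $2$.

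Near each point $q\notin\bigcup C_I$ we now find a vector field $v$ for which $vH_1,\dots,vH_n,v\Phi$ satisfy the hypothesis of Lemma \ref{lex}. Applying that lemma to finitely many compact neighborhoods then finishes the proof. Let $I$ be the vanishing set of $q$, possibly empty.

Suppose that $\tilde x_i\ne0$ for some $i\in I$. Let $v$ generate $(x_i,\tilde x_i)\mapsto(e^{-s}x_i,e^s\tilde x_i)$. By \eqref{near}, all $vH_j$ vanish near $q$, and $v\Phi=v\psi_i>0$.

Now suppose that $\tilde x_i=0$ for all $i\in I$. Let $\xi'$ be $\xi$ with its $I$-entries replaced by zero. Let $\bar\kappa_j=0$ if $j$ has a neighbor in $I$, and $\bar\kappa_j=\kappa_0(\|\beta_j\|)$ otherwise. Put
\[
\zeta=\xi'-\gamma^{-1}\sum_{i\in I}\ell_iP_{\bar\kappa}c_i,\qquad v=\sum_{k\notin I}\zeta_k\,\partial_{\xi_k}.
\]
By \eqref{orth}, $v$ preserves the $y_i$ with $i\in I$. So it is tangent to $\A_t$, and $vH_i=vu_i=0$ for $i\in I$. Also $\zeta\ne0$ near $q$, since $q\notin C_I$. Consider any point near $q$.

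If some $j\notin I$ is engaged there, take the first such $j$. Then $v\rho_j=0$, and $vH_i=0$ for $i<j$. We have $\bar\kappa_j=1$, so $v\ell_j=\ell_j>0$ by \eqref{orth}. Hence $vH_j>0$.

If no $j\notin I$ is engaged, then all $vH_j$ vanish, and $v\Phi=vF$ for $F=|\xi'|^2+\Theta(g_\kappa(\xi'))$. There is $c_0>0$, independent of $\eps$, such that $\kappa=\bar\kappa$ and $\Theta(g_\kappa)=g_\kappa$ near the region $|\xi'|\le c_0$. In that region $vF=2\langle\zeta,P_{\bar\kappa}^{-1}\zeta\rangle>0$.

It remains to treat $|\xi'|\ge c_0$. We claim that $\xi'\cdot\partial_\xi F\ge|\xi'|^2$. If all the relevant $|\ell_j|$ are at most $\eta$, then $g_\kappa$ is locally quadratic along rays and $\Theta'\ge0$. Otherwise $|\xi'|\ge\eta/\max|c_j|$, and Lemma \ref{theta} applies because $\tau$ is small. This proves the claim. Since $\zeta-\xi'=O(\eps)$, we obtain
\[
vF\ge|\xi'|^2-C\eps(|\xi'|+1)>0. \qedhere
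\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{skeleton}]
Let $v$ be the vector of Lemma \ref{radial} at some point. By \eqref{near}, part (2) of that lemma, and induction on $j$, we have $vu_j=0$ and $vH_j\ge0$. Parts (1) and (3) give $v\psi_k\ge\psi_k-C$. Part (1) and Lemma \ref{theta} give $v\Theta(g_\kappa(\hat\xi))\ge-C$. So
\[
v\phi\ge\sum_k\psi_k-C,
\]
with $C$ independent of $K$. The function $\sum\psi_k$ is proper. Indeed, a bound on $\psi_k$ bounds $x_k$ and one of $x_k^{-1}$ and $\tilde x_k$, and these bounds control the $x_j'$. Hence there is a number $N$, independent of $K$, such that $\cS\subset\{\phi_0<N\}$ and both $v\phi>0$ and $v\phi_0>0$ on $\{\phi_0\ge N\}$.

Choose $K$ as in Lemmas \ref{psh} and \ref{crit} for the compact set $\{\phi_0\le N+1\}$. Let $\Upsilon$ be convex, zero on $(-\infty,N]$, and increasing so fast that $\phi_1=\phi+\Upsilon(\phi_0)$ is strictly plurisubharmonic and exhausting. No convex combination of $\phi_0$ and $\phi_1$ has a critical point in $\{\phi_0\ge N\}$. So these combinations form a Weinstein homotopy \cite{CE}. The critical locus of $\phi_1$ is $\bigsqcup C_I$.

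We check (T2). The submanifold $\mathcal E$ of \eqref{reduce} has dimension $d+|I\cup J|$, so the symplectic form has rank at least $2|I\cup J|$ on it. Hence each $dd^cm_i$ is nondegenerate along $0\le r_i<1$. Since $Z$ is tangent to $L_I\subset\mathcal E$, it projects under $y_i$ to the Liouville field of $m_i$. Thus $Zr_i$ is a function of $r_i$ alone, and it equals $r_i$ near $0$. A zero in $(0,1)$ would give, by \eqref{reduce}, a critical point on $L_{\{i\}}$ outside the $C_I$. The zero at $1$ is simple because $C_{\{i\}}$ is nondegenerate. So, after rescaling $\phi_1$, we have a thickening of $\cS$.

The local stable manifold of $C_I$ has dimension $d$, and so it is a neighborhood of $C_I$ in $L_I$. As $\cS$ is compact and invariant under the flow, it is the whole skeleton.
\end{proof}

\section{HMS in Arbitrary Rank}

The tangent bundle of the complete intersection $\A_t$ is stably trivial. This gives a stable polarization, which induces the grading by $\Omega$ and the trivial background class. By \cite{NS}, the skeleton carries a sheaf of categories $\mu sh$, computed in any local contact chart by the Kashiwara--Schapira stack. By \cite[Theorem 1.4]{GPS}, together with the homotopy invariance in \cite{NS},
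\begin{equation}\label{gps}
\Fuk(\A_t)^{op}\simeq\mu sh(\cS)^c,
\end{equation}
and cocores corepresent microstalks. Passing to the opposite category, or changing the sign convention for microsupport, only dualizes the $\cL_\theta$ up to a common twist. We suppress both.

\subsection{Microsheaves on the Skeleton}

For $I\subset J$ with $J$ independent, put
\[
O_{I,J}=\{r_j>0\text{ for }j\in J,\ r_j<1\text{ for }j\notin I\}\subset\cS .
\]
This open set is the product of a contractible manifold with a conic Lagrangian in $T^*(T_J/(S^1)^I)$. The Lagrangian is the union, over independent $J'\supset J$, of the cones along $T_{J'}/(S^1)^I$ spanned by the $d\beta_j$ with $j\in J'\setminus J$.

Let $\cC_{I,J}$ be the unbounded derived category of sheaves with this microsupport. Locally, such a sheaf is a cube of complexes, with maps from the negative to the positive side of each $T_j$. Its iterated cone in the directions $J'\setminus J$ vanishes whenever $J'$ is not independent.

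The cone across $T_j$ is Sato microlocalization $\mu_j\colon\cC_{I,J}\to\cC_{I,J\cup j}$. Pullback along a circle bundle gives $\cC_{I,J}\to\cC_{I\setminus i,J}$. These functors commute with each other and preserve limits and colimits. As in \cite[Section 7.2]{GS}, they glue the Kashiwara--Schapira stacks into a sheaf of categories $\mathscr C$ on $\cS$, with
\[
\cC:=\mathscr C(\cS^A)=\lim_{I\subset J\subset A}\cC_{I,J}.
\]

\begin{lem}\label{untwist}
There is an equivalence $\mu sh\simeq\mathscr C$ of sheaves of categories on $\cS$.
\end{lem}

\begin{proof}
By (T1) and the coisotropic neighborhood theorem, the two sheaves are locally equivalent. We first compute the automorphisms of $\mathscr C$.

Its stalk at $q$ is the category of representations of the poset $\Delta$ of independent subsets of $J$, with $J$ as in the definition of $E_q$. The generization functors are composites of restrictions to one side of a wall and of functors $\mu_j$. Each of these has a fully faithful right adjoint. So an automorphism of the germ of $\mathscr C$ is an autoequivalence of the stalk that preserves their kernels.

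Such an autoequivalence preserves each evaluation functor up to shift, and hence each indecomposable projective up to shift. Since $\Delta$ has a least element, the shifts agree, and every automorphism of its incidence algebra that fixes the vertices is inner. The automorphisms of the identity functor are the scalars. Thus the automorphisms of $\mathscr C$ form the constant sheaf $\Z\times B\C^*$.

The field $Z$ vanishes on the Lagrangian $T$. So a neighborhood of $T$ is isomorphic to a neighborhood of the zero section in $T^*T$, with its canonical Liouville form \cite{GuS}. There $\cS$ is conic, and so it is the union of the conormal cones above. The torus $T$ is spin and has Maslov class zero for $\Omega$. Hence $\mu sh\simeq\mathscr C$ on $O_{\varnothing,\varnothing}$, which retracts to $T$. The two sheaves therefore differ by a class in $H^1(\cS,T;\Z)\times H^2(\cS,T;\C^*)$.

The relative cohomology of $L_I$ starts in degree $2|I|$. So the first group is zero, and the class amounts to one scalar for each component of each $T_j$.

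On a smooth graded Lagrangian, microsheaves are $w_2$-twisted local systems \cite{Gu,NS}. The scalar compares two trivializations along the $j$-th circle in the conormal of $T_j$: the one given by the microstalk, and the spin structure that bounds the disk. The first is locally constant as a component of $T_j$ moves through its parallel translates. The second is the same for every component, in terms of the translation invariant framing. So the scalar depends only on $j$. The class is then the coboundary of an element of $H^1(T;\C^*)$, and it vanishes in $H^2(\cS;\C^*)$.
\end{proof}

\subsection{The Main HMS Theorem}

We define a colimit-preserving functor $\Psi\colon\mathrm{QCoh}([\cP_A/G])\to\cC$. A graded $\C[z]$-module is a representation of the poset $\Z^n$. Since $\mathbf a$ can only increase under generization, such a module pulls back to a sheaf on $\R^d$. If the $p_k$ also act invertibly, the operators $-p_k$ descend this sheaf to $T$.

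Let $D_J=\{z_j=0:j\in J\}\subset\cP_A$ and $e_J=\sum_{j\in J}e_j$. Let $\Psi(M)_{I,J}$ be the sheaf on $T_J$ with stalks
\[
R\Gamma(M\otimes^L\cO_{D_J})_{\mathbf a(\theta)+e_J}.
\]
It has the required microsupport, because the $z_j$ in a non-independent set have no common zero. For $i\in J\subset A$, its monodromy around the $i$-th circle is $-Y_i$. This equals $1$ in the ring of functions on $D_J$, so the sheaf descends to $T_J/(S^1)^I$. Koszul resolutions give the compatibility with the $\mu_j$. All these identifications come from natural maps of modules, so they are coherent.

For $V\subset[n]$, let $\cC_V\subset\cC$ consist of the objects supported on $\{r_j=0\text{ for }j\notin V\}$. Put $\cL_{\theta,V}=\cL_\theta[z_j^{-1}:j\notin V]$. Then $\Psi(\cL_{\theta,V})\in\cC_V$, and its stalk at $\theta$ contains the element $1$.

\begin{prop}\label{corep}
For $\theta$ in a chamber and $\cF\in\cC_V$, evaluation at $1$ is an isomorphism
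\[
\Hom(\Psi(\cL_{\theta,V}),\cF)\longrightarrow\cF_\theta .
\]
\end{prop}

\begin{proof}
\emph{Step 1: one wall.} Let $\Lambda=\C[Y^{\pm1}]$ and $\C=\Lambda/(1+Y)$. Consider the cylinder $\R\times S^1$ with one capped circle. An object is a map $V_0\to V_1$ of complexes of $\Lambda$-modules, together with an identification of its cone with a complex $W$ of $\C$-modules. Equivalently, it is a $\Lambda$-linear map $V_1\to W$. In the second description, $(\Lambda\to0)$ corepresents $V_0$, and $(\Lambda\to\C)$ corepresents $V_1\times_WW=V_1$. In the first description these two objects are
\[
\Lambda\xrightarrow{\ 1\ }\Lambda\qquad\text{and}\qquad\Lambda\xrightarrow{\ 1+Y\ }\Lambda .
\]
If the circle is not capped, the second is replaced by $0\to\Lambda$. The same holds with coefficients in any presentable $\C$-linear category. So for several walls, exterior products of these objects corepresent the stalks in the orthants.

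\emph{Step 2: $V$ independent.} The support of $\cC_V$ maps to $T/(S^1)^V$. Pass to the cover over $E=\R^{[d]\setminus V}$, which is divided by the walls $\beta_i\in\Z$, $i\in V$. The ring of functions on $\{z_j\ne0:j\notin V\}\subset\cP_A$ is the tensor product of $\C[p_k^{\pm1},z_j^{\pm1}:k,j\notin V]$ with the graded rings
\[
R^i=\C[Y_i^{\pm1},z_i,\tilde z_i]/(z_i\tilde z_i-1-Y_i)\quad(i\in V\cap A),\qquad R^i=\C[Y_i^{\pm1},z_i]\quad(i\in V\setminus A).
\]
Hence $\Psi(\cL_{\theta,V})$ is the pushforward with compact supports of an object $\mathcal G$ on the cover, whose stalk over $x\in E$ is $\bigotimes_iR^i_{\mathbf a_i(x)-\mathbf a_i(\theta)}$. The Hom complex in question is $\Gamma(E,\mathcal H)$, where $\mathcal H$ is the constructible sheaf on $E$ of local maps from $\mathcal G$ to $\cF$.

Across an $i$-wall, the $i$-th factor of $\mathcal G$ is $z_i\colon R^i_l\to R^i_{l+1}$ for some $l$. For $i\in A$ this map is $1$ if $l\ge0$ and $1+Y_i$ if $l<0$. For $i\notin A$ it is $1$, or $0\to\Lambda$, or $0\to0$. By Step 1, either $\mathcal G$ vanishes near $x$, or $\mathcal H_x$ is the stalk of $\cF$ in the chamber that one enters on moving from $x$ towards $\theta$. In both cases, generization of $\mathcal H$ towards $\theta$ is an isomorphism.

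So each segment $(\theta,x]$ is a finite union of half-open intervals on which $\mathcal H$ is constant. Such intervals have no compactly supported cohomology. For a closed ball $\overline B$ about $\theta$, base change along the projection to the sphere gives $\Gamma_c(\overline B\setminus\theta,\mathcal H)=0$. Letting the radius grow, we get $\Gamma(E,\mathcal H)=\mathcal H_\theta=\cF_\theta$.

\emph{Step 3: induction on $|V|$.} Suppose that $V$ is not independent. Let $s$ be the largest element of $V$ with a neighbor in $V$, and let $N$ be its set of neighbors in $V$. Along the $s$-th circle, the $\beta_j$ with $j\in N$ increase, and the other $\beta_j$ with $j\in V$ are constant. So transport around this circle is a natural endomorphism $Y$ of the components $\cF_{I,J}$ with $J\cap N=\varnothing$, for $\cF\in\cC_V$. It is the identity if $s\in I$. On the image of $\Psi$ it is $-Y_s$.

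Call such a component \emph{local} if $Y$ is invertible, \emph{torsion} if the colimit along $Y$ is zero, and \emph{complete} if the limit along $Y$ is zero. When $J$ meets $N$, declare that only $0$ is local and that every object is torsion and complete. In each component, maps from torsion to local objects vanish, and so do maps from local to complete objects. Every object is an extension of a complete object by a local one, namely its limit along $Y$.

If $Y$ is invertible everywhere, then so is every partial transport, by the two-out-of-six property. So a component is local exactly when it has no microsupport along the $T_j$, $j\in N$. It follows that the transition functors preserve all three classes. The orthogonality relations and the extensions therefore pass to the limit $\cC_V$. The local objects of $\cC_V$ form $\cC_{V\setminus N}$. A complete object lies in $\cC_{V\setminus s}$, because a component with $s\in J$ is automatically local, and hence zero if complete.

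It thus suffices to treat $\cF$ local and $\cF$ complete. The cone of $\cL_{\theta,V}\to\cL_{\theta,V\setminus N}=\cL_{\theta,V}[Y_s^{-1}]$ has torsion image under $\Psi$. So for $\cF$ local we may replace $V$ by $V\setminus N$. The cone of $\cL_{\theta,V}\to\cL_{\theta,V\setminus s}$ is supported on $z_s=0$. There the $z_j$ with $j\in N$ are invertible, so this cone has local image. So for $\cF$ complete we may replace $V$ by $V\setminus s$. In both cases the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{models} and \ref{main}]
The stalks in the chambers of $T$ preserve colimits. They also detect zero objects of $\cC$. Indeed, every stalk on $T$ equals a stalk in a chamber, and the other components pull back to microlocalizations of the component on $T$. By Proposition \ref{corep} with $V=[n]$, the $\Psi(\cL_\theta)$ are therefore compact generators, and
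\[
\Hom(\Psi(\cL_\theta),\Psi(M))=R\Gamma(M)_{\mathbf a(\theta)}=\Hom(\cL_\theta,M).
\]
So $\Psi$ restricts to an equivalence $\cW_A\simeq\cC^c$, and $\cC^c=\mu sh(\cS^A)^c$ by Lemma \ref{untwist}. Removing cells is the left adjoint of an inclusion $\cC_V\subset\cC$. By Proposition \ref{corep}, it sends $\Psi(\cL_\theta)$ to $\Psi(\cL_{\theta,V})$. This proves Theorem \ref{models}.

For Theorem \ref{main}, take $A=[n]$ and combine this with Theorem \ref{skeleton}, \eqref{gps} and Proposition \ref{tilt}.
\end{proof}

\section{Applications, Examples, and Self-Mirrorness}

\subsection{Odd Paths}

\begin{exmp}
Take the linearly oriented path with $2k-1$ vertices, $k\ge2$, and no frozen variables. The only linear relation among the columns is that the odd ones sum to zero. So $\A(\tB)$ is smooth for $k$ odd, and it has a smoothing $\A_t$ for $k$ even. The group $G_V$ of Proposition \ref{tilt} is $\C^*$ when $V$ is the set of odd vertices, and it is trivial otherwise. Hence the mirror is a smooth variety, a small resolution of $\Spec R_0$ with exceptional locus $\mathbb P^{k-1}$ and normal bundle $\cO(-1)^{\oplus k}$. The cotangent fibers restrict to a Beilinson collection on $\mathbb P^{k-1}$.
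\end{exmp}

\subsection{The Handlebody Is the Dual Cluster Variety}

Write $\tB=\binom BC$. Replacing $C$ by $U_1C+U_2B$, with $U_1\in GL_m(\Z)$ and $U_2$ integral, does not change $\A(\tB)$. This amounts to changing the frozen coordinates and multiplying the other variables by frozen monomials. Replacing $\tB$ by $-\tB$ does not change $\A(\tB)$ either.

\begin{proof}[Proof of Theorem \ref{ansatz}]
(1) The skeleton of $\X(Q)$ is built from the hypertori $\theta_j=0$ in $\R^d/\Z^d$ by capping the circles in direction $c_j$ \cite[Construction 3.18]{Hl}. The substitution $\theta=U\theta'$ turns it into the space $\cS$ for $\tB^\vee$ and $\delta=0$. This $\delta$ is generic because $\tB^\vee$ has full rank.

By \cite[Construction 3.20 and Corollary 3.24]{Hl}, near its skeleton $\X(Q)$ is covered by products of a cotangent bundle with copies of $T^*T^2\cup(\text{Weinstein $2$-handle})$. In the chart for $I$, the cells of the remaining vertices are conormal cones in the cotangent factor. Give the $2$-handle its usual rotation invariant Liouville form with one zero. Then (T1) holds, with $E_q$ embedded by adding the covector $\sum r_j\,d\beta_j$. Condition (T2) holds factor by factor. So $\X(Q)$ is the completion of a thickening of $\cS$. By the proof of Theorem \ref{skeleton}, so is $\A(\tB^\vee)$, up to Weinstein homotopy. Apply Proposition \ref{unique}.

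(2) Apply the mutation formula to the whole matrix $U$. It commutes with transposition. It preserves $GL_d(\Z)$, because it is given by left and right multiplication by matrices of determinant $-1$ \cite[Lemma 3.2]{BFZ}. So the duals of $Q$ and $Q'$ are mutation equivalent and define the same affine variety. Now apply (1).

(3) Since $B$ is skew-symmetric, $-\tB^\vee=\binom B{C'}$ for some $C'$. The rows of $C$, and those of $C'$, generate the quotient of $\Z^n$ by the rows of $B$. If this quotient is free, any two surjections from $\Z^m$ onto it differ by an element of $GL_m(\Z)$. Hence $C'=U_1C+U_2B$ as above, and $\A(\tB^\vee)\cong\A(\tB)$.
\end{proof}

\subsection{Cluster Varieties That Are Not Self-Mirror}

The columns for $Q_{k,a}$ are $c_1=(0,k,1,0)$ and $c_2=(-k,0,0,a)$. Choose $\bar a\ge1$ and $l$ with $a\bar a-kl=1$. Complete the columns to a basis by $(0,1,0,0)$ and $(\bar a,0,0,-l)$. The dual matrix then has columns $(0,-k,0,\bar a)$ and $(k,0,1,0)$. After exchanging the two mutable vertices, this is $Q_{k,\bar a}$.

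\begin{lem}\label{lens}
$\A_{k,a}\cong\A_{k,a'}$ if and only if $a'\equiv\pm a\pmod k$.
\end{lem}

\begin{proof}
Sufficiency follows from the row operations above. For necessity, let $\mathbb T=(\C^*)^2$ act on $\A_{k,a}$ by scaling $(x_1,x_2,x_3,x_4)$ by $(s_1^a,s_2,s_2^{-k},s_1^k)$. This is the torus of all scalings that fix $w_1$ and $w_2$.

We claim that every $\C^*$-action on $\A_{k,a}$ factors through $\mathbb T$. Its generator $\partial$ is logarithmic on an equivariant normal crossings compactification. The form $\Omega$ is regular on $\A_{k,a}$ and has at most a simple pole along every divisorial valuation. So $\iota_\partial\Omega$ is a logarithmic form, and it has constant coefficients on the cluster torus. Thus $\partial$ scales the $x_i$. Regularity of $\partial x_j'$ along $x_j=0$ then forces $\partial w_j=0$. This proves the claim. Any isomorphism is therefore equivariant, up to an element of $GL_2(\Z)$.

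Exactly two orbits have nontrivial stabilizer. The orbit $x_1=x_1'=0$ has stabilizer $\mu_k\times1$, which acts on its normal space by $s_1^{\pm a}$. The orbit $x_2=x_2'=0$ has stabilizer $1\times\mu_k$, which acts by $s_2^{\pm1}$. In each stabilizer, take a generator with normal eigenvalues $e^{\pm2\pi\ii/k}$. It is unique up to inversion. In the $k$-torsion $(\Z/k)^2$ of $\mathbb T$ these generators are $\pm(\bar a,0)$ and $\pm(0,1)$. So their determinant $\pm\bar a\in\Z/k$ is an invariant of the variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Theorem \ref{main} and Lemma \ref{dual}, $\Fuk(\A_{k,a})\simeq\Coh(\A_{k,\bar a})$; this case also follows from \cite{HS1}. By Theorem \ref{ansatz}, $\X(Q_{k,a})$ is Weinstein homotopic to $\A_{k,\bar a}$. By Lemma \ref{lens}, condition (3) is equivalent to $\A_{k,a}\cong\A_{k,\bar a}$. So (3) implies (1) and (2).

A smooth affine variety is the spectrum of $HH^0$ of its derived category. So (1) implies (3).

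Finally, the symplectic cohomology of a Weinstein manifold is the Hochschild cohomology of its wrapped Fukaya category, as an algebra \cite{Ga}. So $SH(\A_{k,a})$, modulo its nilpotent elements, is the ring of functions on $\A_{k,\bar a}$. This quotient does not depend on the grading, and it is invariant under Weinstein homotopy. If (2) holds, then $\A_{k,a}$ and $\A_{k,\bar a}$ are Weinstein homotopic. Their mirrors $\A_{k,\bar a}$ and $\A_{k,a}$ are then isomorphic, which gives (3).
\end{proof}

\begin{thebibliography}{SSWZ}
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III}, Duke Math. J. 126 (2005).
\bibitem[Bo]{Bo} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006).
\bibitem[CE]{CE} K. Cieliebak, Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS, 2012.
\bibitem[Co]{Co} C. Conley, \emph{Isolated invariant sets and the Morse index}, AMS, 1978.
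\bibitem[Ga]{Ga} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.
\bibitem[GL]{GL} B. Gammage, I. Le, \emph{Mirror symmetry for truncated cluster varieties}, SIGMA 18 (2022).
\bibitem[GMW]{GMW} B. Gammage, M. McBreen, B. Webster, \emph{Homological mirror symmetry for hypertoric varieties II}, arXiv:1903.07928.
\bibitem[Go]{Go} M. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. AMS 84 (1982).
\bibitem[GPS]{GPS} S. Ganatra, J. Pardon, V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).
\bibitem[GS]{GS} B. Gammage, V. Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).
\bibitem[Gu]{Gu} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).
\bibitem[GuS]{GuS} V. Guillemin, S. Sternberg, \emph{Geometric asymptotics}, AMS, 1977.
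\bibitem[Hl]{Hl} J. Hlavinka, \emph{Functorial homological mirror symmetry for acyclic cluster varieties}, arXiv:2611.12751.
\bibitem[HLS]{HLS} D. Halpern-Leistner, S. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020).
\bibitem[Ho]{Ho} A. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952).
\bibitem[HS1]{HS1} M. Hu, V. Shende, \emph{On sinks and mirrors}, arXiv:2611.11660.
\bibitem[HS2]{HS2} M. Hu, V. Shende, \emph{Ice and mirrors}, arXiv:2611.21484.
\bibitem[HS3]{HS3} M. Hu, V. Shende, \emph{Symplectomorphism invariance of the wrapped Fukaya category}, arXiv:2610.37808.
\bibitem[HZ]{HZ} J. Huang, P. Zhou, \emph{Variation of GIT and variation of Lagrangian skeletons II}, arXiv:2011.06114.
\bibitem[Mu]{Mu} G. Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).
\bibitem[NS]{NS} D. Nadler, V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.
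\bibitem[SSWZ]{SSWZ} L. Shen, Z. Sun, D. Weng, P. Zhou, \emph{Homological mirror symmetry for semi-truncated cluster varieties}, preprint, 2026, as cited in \cite{Hl}.
\bibitem[SV]{SV} \v S. \v Spenko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
\bibitem[Th]{Th} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. AMS 55 (1976).
\end{thebibliography}
\end{document}
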